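\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Frag}{\mathrm{Frag}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short proof of Militon's estimates\\ for annulus diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Militon proved that, for $r\neq 2,3$, the commutator length and the fragmentation norm of a $C^r$-diffeomorphism of the closed annulus are determined, up to additive constants, by the difference of its two boundary translation numbers. It follows that the homogeneous quasi-morphisms on $\mathrm{Diff}_0^r(\A)$ form a line. We give a short proof of these results, with smaller constants. It is the same for homeomorphisms and diffeomorphisms and, apart from the two classical facts which make the norms finite, it is elementary.
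\end{abstract}

\section{Introduction}

Let $\A=\R/\Z\times[0,1]$ be the closed annulus and let $r\in\{0,1,2,\dots,\infty\}$. We write $G=\mathrm{Diff}_0^r(\A)$ for the group of $C^r$-diffeomorphisms of $\A$ (homeomorphisms if $r=0$) which are isotopic to the identity.

The \emph{commutator length} $cl_r(f)$ of $f\in G$ is the least number of commutators $[g,h]=ghg^{-1}h^{-1}$ with product $f$. Its \emph{fragmentation norm} $\Frag_r(f)$ is the least number of elements of $G$, each supported in a disc, with product $f$. Here a \emph{disc} is a closed topological disc whose intersection with $\partial\A$ is empty or an arc. Both quantities are subadditive and invariant under conjugation.

Burago, Ivanov and Polterovich \cite{BIP} and Tsuboi \cite{Ts} bounded such norms on many manifolds, including the open annulus. Militon \cite{Mi} found that they are unbounded on the closed annulus, where they are governed by the \emph{torsion number} $\rho(f)$, the difference of the translation numbers of $f$ on the two boundary circles. We prove his two theorems in the following form.

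\begin{theorem}\label{qi}
Let $f\in \mathrm{Diff}_0^r(\A)$. If $r\neq 2,3$, then
$$\frac{|\rho(f)|}{4}\ \leq\ cl_r(f)\ \leq\ \frac{|\rho(f)|}{4}+8 .$$
For every $r$,
$$|\rho(f)|\ \leq\ \Frag_r(f)\ \leq\ |\rho(f)|+15 .$$
\end{theorem}

\begin{theorem}\label{qm}
For $r\neq 2,3$, the homogeneous quasi-morphisms on $\mathrm{Diff}_0^r(\A)$ are the multiples of $\rho$.
\end{theorem}

\noindent\underline{Remark}: the additive errors in \cite[Theorem 1.1]{Mi} are $12$ and $40$. In the second inequality there, $\rho(f)$ should be read as $|\rho(f)|$.

\medskip

The proof in \cite{Mi} begins with homeomorphisms. The boundary maps are corrected with the Eisenbud--Hirsch--Neumann theorem \cite{EHN} and an analogue of it for fragmentation, a neighbourhood of the boundary with the Schoenflies theorem, and the interior with \cite{BIP}. Diffeomorphisms are then reached by approximation. This requires a fragmentation lemma for diffeomorphisms which are only $C^0$-close to the identity, proved there through a series of extension lemmas.

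We correct only one point on each boundary circle. What remains is a product of three elements, supported in two vertical strips and in the interior (Lemma \ref{stab}). This is the main point, and it follows from the ordinary fragmentation lemma by Schreier's rewriting process, with twists as coset representatives. The same decomposition serves for both norms and for all $r$, so no approximation is needed.

Several ingredients are borrowed. The torsion number is due to Le Roux (see \cite{Mi}), and the deduction of Theorem \ref{qm} from Theorem \ref{qi} is Militon's. The lower bound for $cl_r$ is the Milnor--Wood argument \cite{Wo}. Lemma \ref{push} is a one-point version of the circle statements of \cite{EHN} and \cite[Section 4.1]{Mi}. Lemma \ref{disp} is the displacement trick of \cite[Section 2.2]{BIP}; see also \cite{Ts}. The closest later work is that of Fukui and Yagasaki \cite{FY} on smooth diffeomorphisms of a closed manifold preserving a union of circles. They also follow one point on each circle and treat the complement separately, but their upper and lower bounds have different slopes.

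Section 2 recalls the torsion number and reduces Theorem \ref{qm} to Theorem \ref{qi}. Section 3 contains the decomposition, from which Sections 4 and 5 derive the two parts of Theorem \ref{qi}. The last section is a complement: it extends the commutator estimate to all products of commutators, in every regularity.

\section{The torsion number and quasi-morphisms}

Let $\Phi$ be an increasing homeomorphism of $\R$ which commutes with $x\mapsto x+1$. Its displacement $\delta_\Phi(x)=\Phi(x)-x$ is periodic, and monotonicity gives
\begin{equation}\label{osc}
|\delta_\Phi(x)-\delta_\Phi(x')|<1\qquad\text{for all }x,x'\in\R .
\end{equation}
The translation number $\tau(\Phi)=\lim \Phi^k(0)/k$ is a limit of averages of values of $\delta_\Phi$, so it is itself a value of $\delta_\Phi$. A lift $F$ of $f\in G$ to $\R\times[0,1]$ induces two such homeomorphisms $F_0$ and $F_1$ on the lower and upper boundary lines. The number
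$$\rho(f)=\tau(F_1)-\tau(F_0)$$
does not depend on the lift.

A \emph{homogeneous quasi-morphism} is a function $q:G\to\R$ such that $q(g^k)=kq(g)$ for $k\in\Z$ and $|q(gh)-q(g)-q(h)|\leq D$ for some constant $D$. The translation number has these two properties \cite{Gh}, and hence so does $\rho$.

Fix a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. The \emph{twists}
$$t_{u,v}(x,y)=\bigl(x+u+(v-u)\beta(y),\,y\bigr),\qquad u,v\in\R,$$
form a subgroup $T$ of $G$.

\medskip

\begin{proof}[Proof of Theorem \ref{qm}, given Theorem \ref{qi}]
Let $q$ be a homogeneous quasi-morphism. By homogeneity it is invariant under conjugation. Therefore $|q|\leq D$ on commutators, and $|q|\leq 2D\,cl_r$ on $G$. Put $t=t_{0,1}$, so that $\rho(t^kf)=\rho(f)+k$ for $f\in G$ and $k\in\Z$. Choose $k$ with $|\rho(f)+k|\leq\frac12$. Then $cl_r(t^kf)\leq 8$, so $|q(f)+kq(t)|\leq 17D$ and
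$$|q(f)-q(t)\rho(f)|\leq 17D+\tfrac12|q(t)| .$$
The function $q-q(t)\rho$ is thus bounded. Being homogeneous, it vanishes.
\end{proof}

\section{Decomposition of a diffeomorphism}

For an open set $U\subset\A$, let $G(U)$ be the group of endpoints of $C^r$-isotopies which start at the identity and are supported in a compact subset of $U$. Thus $G(\A)=G$ and $gG(U)g^{-1}=G(g(U))$. We use the two classical facts on which the definitions of $\Frag_r$ and $cl_r$ rest.

\begin{itemize}
\item[(F)] \emph{Fragmentation.} If $U$ is the union of open sets $U_i$, then the groups $G(U_i)$ generate $G(U)$.
\item[(P)] \emph{Perfectness.} If $r\neq2,3$, then $G(U)$ is generated by its commutators.
\end{itemize}

For $r\geq1$, one obtains (F) by cutting an isotopy into $C^1$-small steps $g$ and using the diffeomorphisms $\Id+(\chi_1+\dots+\chi_j)(g-\Id)$, where $(\chi_j)$ is a partition of unity. For $r=0$ it is due to Edwards and Kirby \cite{EK}; see also \cite{KR}. For (P), see \cite{Ma,Th}, together with \cite{Ry} for the boundary and \cite{KR} for $r=0$; we take it in the form recalled and used in \cite[Sections 1 and 3.3]{Mi}. It enters only in Section \ref{clup}. Section \ref{last} shows that the case $U=\A$, which the statement of Theorem \ref{qi} presupposes, would be enough.

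We identify open intervals of length at most $1$ with arcs of $\R/\Z$. Put $C=[0,\frac13)\cup(\frac23,1]$ and
$$V=(-\tfrac12,\tfrac12)\times C,\qquad V'=(0,1)\times C,\qquad O=\R/\Z\times(0,1).$$

\begin{proposition}\label{dec}
Let $f\in G$ and $n=\lceil(|\rho(f)|+3)/4\rceil$. Then $f=wabc$, where
$$cl_r(w)\leq n,\quad \Frag_r(w)\leq 4n,\quad a\in G(V),\quad b\in G(V'),\quad c\in G(O).$$
\end{proposition}

\subsection{First step: moving two boundary points}

\begin{lemma}\label{push}
Let $n\geq1$ be an integer and let $|u|,|v|<2n$. Some $w\in G$ with $cl_r(w)\leq n$ and $\Frag_r(w)\leq4n$ has a lift which sends $(0,0)$ to $(u,0)$ and $(0,1)$ to $(v,1)$.
\end{lemma}

\begin{proof}
Among the lifts of elements of $G$, let $\Lambda$ be the group of those which are the identity on $\R\times[\frac12,1]$. Fix a smooth function $\lambda:[0,1]\to[0,1]$ with $\lambda(0)=1$ and $\lambda=0$ on $[\frac12,1]$. A smooth diffeomorphism $\Phi$ of the lower boundary line which commutes with $x\mapsto x+1$ extends to the element
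$$(x,y)\mapsto\bigl(x+\lambda(y)\delta_\Phi(x),\,y\bigr)$$
of $\Lambda$. Hence $\Lambda$ acts transitively on the pairs $x,x'$ of points of this line with $0<x'-x<1$.

Let $A$ be this extension for some $\Phi$ which is the identity near $\Z$ and which moves one point to the right and another to the left. Then $A$ lifts an element supported in a disc. Both $A$ and $A^{-1}$ move boundary points in both directions, by less than $1$. By transitivity, whenever $0<|x'-x|<1$, each of $A$ and $A^{-1}$ has a conjugate in $\Lambda$ which sends $x$ to $x'$.

If $u\neq0$, go from $0$ to $u$ in $2n$ equal steps, using conjugates of $A$ and of $A^{-1}$ alternately. A conjugate of $A$ times a conjugate of $A^{-1}$ is a commutator, so the product of these $2n$ maps is a product of $n$ commutators in $\Lambda$. If $u=0$, take the identity instead.

Do the same for $v$ in the upper half of the strip, and let $w$ be the projection of the product of the two maps. It is a product of at most $4n$ elements supported in discs. Maps supported in the two different halves commute, so the commutators merge in pairs, by $[g,h][g',h']=[gg',hh']$.
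\end{proof}

\subsection{Second step: the stabilizer of two boundary points}

\begin{lemma}\label{stab}
If $f\in G$ has a lift which fixes $(0,0)$ and $(0,1)$, then $f\in G(V)\,G(V')\,G(O)$.
\end{lemma}

\begin{proof}
Let $p_0,p_1\in\A$ be the images of these two points, and put $\A^*=\A\setminus\{p_0,p_1\}=V'\cup O$. As $G(O)$ is normal in $G$, (F) gives $G(\A^*)=G(V')G(O)$. The elements of $G(V)$ which fix $p_0$ and $p_1$ normalize $G(\A^*)$, so
$$H=\{\,ag\ :\ a\in G(V),\ a(p_0)=p_0,\ a(p_1)=p_1,\ g\in G(\A^*)\,\}$$
is a group. It suffices to show that $f\in H$.

We first prove that $G=TH$. Call \emph{tile} a set $I\times[0,\frac13)$ or $I\times(\frac23,1]$, where $I$ is an open arc of length $\frac14$. Let $\Sigma$ be the union of $G(O)$ and of the groups $G(Q)$, for all tiles $Q$. By (F), every element of $G$ is a product of elements of $\Sigma$. Twists permute the tiles, so $\Sigma T=T\Sigma$. It is therefore enough to check that $\Sigma\subset TH$, for then
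$$\Sigma\,TH=T\,\Sigma H\subset TH .$$

Let $s\in\Sigma$. If $s\in G(\A^*)$, then $s\in H$. Otherwise $s\in G(Q)$ for a tile $Q$ containing $p_0$ or $p_1$. Then $Q\subset(-\frac14,\frac14)\times C$, so $s\in G(V)$, and $s(p_0)=(u,0)$, $s(p_1)=(v,1)$ with $|u|,|v|<\frac14$. Multiply the vector field of the flow $\sigma\mapsto t_{\sigma u,\sigma v}$ by a smooth function which is compactly supported in $V$ and equals $1$ near $[-\frac14,\frac14]\times\{0,1\}$. Let $\theta_\sigma\in G(V)$ be the resulting flow. For $0\leq\sigma\leq1$, the two flows agree on a fixed neighbourhood of $\{p_0,p_1\}$. Hence $t_{u,v}^{-1}\theta_1$ lies in $G(\A^*)$, while $\theta_1^{-1}s$ lies in $G(V)$ and fixes $p_0$ and $p_1$. Their product $t_{u,v}^{-1}s$ belongs to $H$, as required.

Now write $f=t_{u,v}h$ with $h\in H$. Every element $ag$ of $H$ has a lift fixing $(0,0)$ and $(0,1)$. Indeed, an isotopy supported in $\A^*$ lifts to one which fixes these points, and an isotopy supported in $V$ lifts to one which preserves each component of the preimage of $V$. So $t_{u,v}=fh^{-1}$ also has such a lift. This forces $u=v\in\Z$, that is, $t_{u,v}=\Id$.
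\end{proof}

\begin{proof}[Proof of Proposition \ref{dec}]
Choose a lift $F$ of $f$ with $|\tau(F_0)+\tau(F_1)|\leq1$. Then $|\tau(F_i)|\leq(|\rho(f)|+1)/2$ for $i=0,1$, and (\ref{osc}) gives
$$|F_i(0)|<(|\rho(f)|+3)/2\leq 2n .$$
Take $w$ from Lemma \ref{push} with $u=F_0(0)$ and $v=F_1(0)$, and apply Lemma \ref{stab} to $w^{-1}f$.
\end{proof}

\subsection{Displacing the supports}

Say that $\phi\in G$ \emph{displaces} a compact set $K$ if the sets $\phi^j(K)$, $j\geq0$, are pairwise disjoint. We then write $g^{(j)}=\phi^jg\phi^{-j}$. For elements supported in $K$, conjugates with different indices $j\geq 0$ commute.

Every compact subset $K$ of one of the sets
$$S=(-\tfrac12,\tfrac12)\times[0,1],\qquad S'=(0,1)\times[0,1],\qquad O$$
can be displaced. Indeed, one factor of each of these products is an open interval. Let $J$ be a compact subinterval containing the projection of $K$, and let $\phi$ act on that coordinate by the time-one map of a compactly supported smooth vector field which carries $\min J$ beyond $\max J$.

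\begin{lemma}[\cite{BIP}]\label{disp}
If $\phi$ displaces $K$ and $h_1,\dots,h_m\in G$ are supported in $K$, then, for some $\psi\in G$,
$$h_1\cdots h_m=[\psi,\phi]\;h_1^{(1)}\cdots h_m^{(m)} .$$
\end{lemma}

\begin{proof}
Put $k_j=h_{j+1}\cdots h_m$, with $k_m=\Id$, and $\psi=\prod_{j=0}^{m}k_j^{(j)}$. Then
$$[\psi,\phi]=k_0\prod_{j=1}^m\bigl(k_jk_{j-1}^{-1}\bigr)^{(j)},$$
where $k_0=h_1\cdots h_m$ and $k_jk_{j-1}^{-1}=h_j^{-1}$.
\end{proof}

\section{Bounds for the commutator length}

\subsection{Lower bound}

Let $\Phi,\Psi$ be as in Section 2. With $x'=\Psi^{-1}(x)$ and $x''=\Phi^{-1}(x')$, we have
$$[\Phi,\Psi](x)-x=\bigl(\delta_\Phi(\Psi(x''))-\delta_\Phi(x'')\bigr)+\bigl(\delta_\Psi(x'')-\delta_\Psi(x')\bigr).$$
By (\ref{osc}), a commutator thus moves every point by less than $2$. If $f$ is a product of $k$ commutators, then some lift $F$ of $f$ is a product of $k$ commutators of lifts. Hence $|\tau(F_i)|\leq2k$ for $i=0,1$, and $|\rho(f)|\leq4k$.

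\subsection{Upper bound}\label{clup}

Let $U$ be an open subset of $S$, $S'$ or $O$. Apply Lemma \ref{disp} to commutators $h_j=[g_j,\gamma_j]$ of elements of $G(U)$, with $K$ the union of the supports of the $g_j$ and $\gamma_j$. Since $\prod h_j^{(j)}=[\prod g_j^{(j)},\prod \gamma_j^{(j)}]$, we get
\begin{equation}\label{two}
cl_r(h)\leq2\qquad\text{for all }h\in[G(U),G(U)].
\end{equation}
If $r\neq2,3$, then by (P) this applies to the factors $a,b,c$ of Proposition \ref{dec}. As $4n<|\rho(f)|+7$, we conclude that
$$cl_r(f)\leq n+6<\frac{|\rho(f)|}{4}+8 .$$

\section{Bounds for the fragmentation norm}

\subsection{Lower bound}

The preimage of a disc in $\R\times[0,1]$ is a locally finite union of disjoint copies of it. An element supported in the disc has a lift which preserves each copy and is the identity elsewhere. This lift is the identity on one boundary line. It has a fixed point on the other, so by (\ref{osc}) it moves the points of that line by less than $1$. A product $f$ of $k$ elements supported in discs therefore has a lift $F$ with
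$$|F_0(x)-x|+|F_1(x')-x'|\leq k\qquad\text{for all }x,x'\in\R .$$
Hence $|\rho(f)|\leq|\tau(F_0)|+|\tau(F_1)|\leq k$.

\subsection{Upper bound}

Write $f=wabc$ as in Proposition \ref{dec}. Each of $V$ and $V'$ consists of two rectangles, so $\Frag_r(a)\leq2$ and $\Frag_r(b)\leq2$.

The interior $O$ is the union of the open squares $B=S\cap O$ and $B'=S'\cap O$. By (F), $c=h_1\cdots h_m$ with each $h_j$ in $G(B)$ or in $G(B')$. Displace the union of their supports by the time-one map $\phi$ of a vector field $Y=\mu(y)\partial_y$, as above. Since $\phi$ preserves $B$ and $B'$, we may reorder the commuting factors in Lemma \ref{disp} to obtain
\begin{equation}\label{int}
c=[\psi,\phi]\,dd',\qquad d\in G(B),\quad d'\in G(B').
\end{equation}
Let $\chi,\chi'$ be a smooth partition of unity on the circle, subordinate to the arcs $(-\frac12,\frac12)$ and $(0,1)$. The vector fields $\chi(x)Y$ and $\chi'(x)Y$ commute, so $\phi=\eta\eta'$ with $\eta\in G(B)$ and $\eta'\in G(B')$. Then
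$$c=(\psi\eta\psi^{-1})\cdot(\psi\eta'\psi^{-1})\cdot\bigl((\eta')^{-1}(\eta^{-1}d)\,\eta'\bigr)\cdot\bigl((\eta')^{-1}d'\bigr)$$
is a product of four elements supported in discs. (This bound is the one announced without proof in \cite[Proposition 4.2]{Mi}.) Altogether,
$$\Frag_r(f)\leq4n+2+2+4<|\rho(f)|+15 .$$
The proofs of Theorems \ref{qi} and \ref{qm} are now complete.

\section{Generalization to every regularity}\label{last}

The commutator estimate can be freed from (P) at the cost of one more lemma.

\begin{proposition}\label{all}
For every $r$, the estimate for $cl_r(f)$ in Theorem \ref{qi} holds for all $f\in[G,G]$.
\end{proposition}

\begin{lemma}\label{loc}
Every $s\in G(S)\cap[G,G]$ belongs to $[G(S),G(S)]$.
\end{lemma}

\begin{proof}
Let $\widehat G$ be the group of endpoints of compactly supported $C^r$-isotopies of $\R\times[0,1]$. For $g$ in $G(S)$ or $G(S')$, let $\tilde g$ be the lift which preserves each integer translate of the strip. Let $g^{[N]}\in\widehat G$ be equal to $\tilde g$ on the translates by $0,\dots,N-1$, and to the identity elsewhere. Translates of an element of $\widehat G$ are conjugate in $\widehat G$. So, if $z$ is the class of $s^{[1]}$ in the abelianization of $\widehat G$, then $s^{[N]}$ has class $Nz$.

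Some lift of $s$ is a product of commutators of lifts. So are the deck translations, which lie in the perfect group $\widetilde{\mathrm{PSL}}_2(\R)$ acting on the coordinate $x$. The deck translations being central, (F) now gives $\tilde s=\omega(\tilde g_1,\dots,\tilde g_m)$, where $g_i\in G(S)\cup G(S')$ and the word $\omega$ lies in the commutator subgroup of the free group. The element
$$e_N=\bigl(s^{[N]}\bigr)^{-1}\,\omega\bigl(g_1^{[N]},\dots,g_m^{[N]}\bigr)$$
has class $-Nz$. Each letter changes $x$ by less than $1$, so $e_N$ is supported in $\{|x|\leq L\}\cup\{|x-N|\leq L\}$, with $L$ independent of $N$. For large $N$, its restriction to the first set does not depend on $N$, and its restriction to the second depends on $N$ only by translation. Hence $e_N$ and $e_{N+1}$ are conjugate in $\widehat G$, and $z=0$.

Finally, take a diffeomorphism $\R\to(-\frac12,\frac12)$ which is the identity on the projection of the support of $s^{[1]}$. It identifies $\widehat G$ with $G(S)$, and $s^{[1]}$ with $s$.
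\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
The lower bound did not use (P). By Proposition \ref{dec} and (\ref{int}), $f=wab[\psi,\phi]dd'$ with $a,d\in G(S)$ and $b,d'\in G(S')$. Let $R$ be the half-turn $t_{1/2,1/2}$. Each of $b$ and $d'$ is a commutator times an element of $G(S)$, because $g=[g,R]\,RgR^{-1}$. Moving the commutators to the left, we write $f$ as a product of $n+3$ commutators and an element $s\in G(S)$. Then $s\in[G,G]$, so Lemma \ref{loc} and (\ref{two}) give $cl_r(f)\leq n+5$.
\end{proof}

\end{document}
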